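\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\def\im#1{\mathrm{Im}(#1)}
\def\aut#1{\mathrm{Aut}(#1)}
\def\aff#1{\mathrm{Aff}(#1)}
\def\qaff#1{\mathcal Q_{\mathrm{Aff}}(#1)}
\def\qref#1{\mathcal Q_{\mathrm{Ref}}(#1)}
\def\rmlt#1{\mathrm{RMlt}(#1)}
\def\gen#1{\langle #1\rangle}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}

\begin{document}

\title{Connected quandles and large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
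We determine the order of growth of the number $q(n)$ of connected quandles of order $n$ for almost all $n$. The exponent $\log q(n)/\log n$ has a limiting distribution, which has unbounded support, an atom at $1$, and an absolutely continuous part. For every $k$ and every prime $p>k^2+1$, we classify the connected quandles of order $kp$ in terms of those of order $k$, and we show that $q(kp)$ is a polynomial in $p$ on residue classes. The classification rests on an extension of Kazarin's theorem: a conjugacy class of size $kp^a$ with $p>k^2+1$ generates a group with a normal Sylow $p$-subgroup.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A \emph{quandle} is a set $Q$ with a binary operation such that, for each $x\in Q$, the \emph{right translation}
\[
    R_x:Q\to Q,\quad y\mapsto yx
\]
is an automorphism fixing $x$. It is \emph{connected} if the \emph{right multiplication group} $\rmlt Q=\gen{R_x:x\in Q}$ is transitive. Finite connected quandles are used to color knots and to construct Hopf algebras and solutions of the Yang-Baxter equation \cite{AG}. Their classification, order by order, is Problem 5.1 of \cite{Oht}. We write $q(n)$ for the number of connected quandles of order $n$ up to isomorphism.

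Hulpke, Stanovsk\'y and Vojt\v{e}chovsk\'y \cite{HSV} translated the problem into the language of transitive groups and tabulated $q(n)$ for $n\le47$. The values are irregular. For instance, $q(34)=0$, $q(35)=15$ and $q(36)=73$. Beyond the table, there are classifications for the orders $p$, $p^2$ and $p^3$, where $p$ is a prime \cite{ESG,Gra,BB}, and it is known that $q(2p)=0$ for $p>5$ \cite{McC,HSV}. Bonatto \cite{Bon} classified the non-simple connected quandles whose order is $4p$ or a product of two primes. All these orders together have density zero. The number of all quandles of order $n$ is $2^{(1/4+o(1))n^2}$ \cite{Bla,AR}, but this says little about the connected ones.

\medskip

The main result of this paper, Theorem \ref{Th:Limit}, describes $q(n)$ for almost all $n$. We prove that $\log q(n)/\log n$ has a limiting distribution. In particular, for every $\varepsilon>0$ there is $C$ such that $q(n)\le n^C$ outside a set of upper density $\varepsilon$. No single $C$ works for almost all $n$, and the exponent need not be close to an integer. Each of the formulas
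\[
    q(n)=n^{1+o(1)},\qquad\quad q(n)=n^{1+o(1)}\prod_{p\mid n,\ p\equiv1\ (\mathrm{mod}\ 3)}p
\]
holds on a set of positive density, and on the second set the exponent follows the arcsine law on $[1,2]$. In general, the exponent is governed by the finite complex reflection groups.

\medskip

When $n$ has one dominant prime factor, we obtain exact results. Theorem \ref{Th:kp} lists the connected quandles of order $kp$ up to isomorphism, for every $k$ and every prime $p>k^2+1$, in terms of the connected quandles of order $k$. It also gives a formula for $q(kp)$. These orders have density $\log(3/2)>0.4$. For $k=2$ the condition on $p$ is McCarron's $p>5$, and for $k=3$ it is the condition $p\ge11$ in the problem on order $3p$ posed in \cite{HSV}.

\medskip

The bound comes from a statement about arbitrary finite groups. Kazarin \cite{Kaz} proved that a conjugacy class of size $p^a$ generates a solvable subgroup, and Camina and Camina \cite{CC} refined the conclusion. Classes of size $2p^a$ were recently treated by Beltr\'an and Shao \cite{BS}. Theorem \ref{Th:Sylow} allows any cofactor: a class of size $kp^a$ with $p>k^2+1$ generates a subgroup with a normal Sylow $p$-subgroup. This can fail when $p=k^2+1$. All three theorems depend on the classification of finite simple groups.

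\subsection{Summary of results}

In Section \ref{Sc:Sylow} we show that if a conjugacy class generates a group without a normal Sylow $p$-subgroup, then its size has a divisor of a special form (Lemma \ref{Lm:Obstruction}). We deduce Theorem \ref{Th:Sylow}.

In Section \ref{Sc:Reflection} we construct quandles from groups generated by reflections (Construction \ref{Co:Ref}). In the presence of a normal Sylow $p$-subgroup, the construction yields all connected quandles of order $kp$ with $p\nmid k$, and its input is a complete invariant (Theorem \ref{Th:Ref}).

The next two sections deal with enumeration. Section \ref{Sc:kp} contains the formula for $q(kp)$, which is a polynomial in $p$ on residue classes, and a sharp bound on its degree. In Section \ref{Sc:Typical} we remove the large primes of $n$ one at a time. This gives an expression for the exponent of $q(n)$ (Proposition \ref{Pr:Approx}), and then the limit law.

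Two results on simple groups are stated in Section \ref{Sc:Sylow} and proved in Section \ref{Sc:Simple}.

\subsection{Terminology and notation}

Quandles are finite and nonempty. Mappings act on the right and are written as exponents, and $x^y=y^{-1}xy$ in a group. For a vector space $V$, the group of invertible affine mappings is $\aff V$. The affine quandle $\qaff{\Z_m,\lambda}$ has multiplication $(x,y)\mapsto\lambda x+(1-\lambda)y$. It is connected if $m$ is odd and $\lambda=-1$. A direct product of connected quandles is connected.

We recall the correspondence of \cite[Sections 2 and 5]{HSV}. If $Q$ is connected, $e\in Q$, $G=\rmlt Q$ and $\zeta=R_e$, then
\[
    \zeta\in Z(G_e),\qquad \gen{\zeta^G}=G,\qquad G'\text{ is transitive on }Q.
\]
In particular, $|\zeta^G|$ divides $|Q|$. Conversely, a transitive group $G$ and an element $\zeta$ with the first two properties come from a unique connected quandle $\mathcal Q(G,\zeta)$.

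An epimorphism $Q\to B$ of quandles induces an epimorphism $\rmlt Q\to\rmlt B$. If $Q$ is connected then so is $B$, and $|B|$ divides $|Q|$. The orbits of a normal subgroup of $\rmlt Q$ form a congruence of $Q$, since $R_{x^\alpha}=R_x^{\,\alpha}$ for $\alpha\in\aut Q$.

The $p$-part and the $p'$-part of $n$ are $n_p$ and $n_{p'}$. A formula with an error term $o(1)$ holds for \emph{almost all} $n$ in a set if, for each $\varepsilon>0$, the members of the set where the error exceeds $\varepsilon$ have natural density zero.

\section{Normal Sylow subgroups}\label{Sc:Sylow}

If $\alpha$ acts as an automorphism on a finite group $X$, put
\[
    \iota(X,\alpha)=|X:C_X(\alpha)|.
\]
This number is divisible by $\iota(X,\alpha^j)$ for every $j$. It is also divisible by $\iota(N,\alpha)$ and by $\iota(X/N,\alpha)$ for every $\alpha$-invariant $N\unlhd X$.

\begin{lemma}\label{Lm:Obstruction}
Let $G$ be a finite group, $x\in G$, and let $n$ be a multiple of $|x^G|$. If $\gen{x^G}$ has no normal Sylow $p$-subgroup, then one of the following holds:
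\begin{enumerate}
\item[(i)] There is a prime power $r^b\mid n$ such that $p\mid r^j-1$ for some $1\le j\le 2b$.
\item[(ii)] There are a nonabelian simple group $T$ and $1\ne\alpha\in\aut T$ such that $\iota(T,\alpha)\mid n$ and $p$ divides $|T|$.
\item[(iii)] There are a nonabelian simple $p'$-group $T$ and $1\ne\alpha\in\aut T$ such that $\iota(T,\alpha)\mid n$, and $n$ has a divisor $m>\sqrt p$ all of whose prime factors divide $|T|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=\gen{x^G}$, let $P$ be a Sylow $p$-subgroup of $L$, and let $M\le L$ be a minimal normal subgroup of $G$. By induction on $|G|$, we can assume that $L/M$ has a normal Sylow $p$-subgroup. Then $PM\unlhd G$, so $M$ is not a $p$-group. Put $m=\iota(M,x)$, a divisor of $n$.

Suppose that $M$ is a direct power of a nonabelian simple group $T$. Since $M\not\le Z(L)$, the element $x$ acts nontrivially on $M$. If $x$ normalizes all simple factors, it induces an automorphism $\alpha\ne1$ on one of them, and $\iota(T,\alpha)\mid m$. Otherwise, $x$ cyclically permutes $j>1$ factors, and its centralizer in their product embeds into $T$. Then $|T|$ divides $m$, so $\iota(T,\alpha)\mid m$ for every $\alpha$. Hence (ii) holds if $p$ divides $|T|$.

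We can therefore assume that $M$ is a $p'$-group. As $P$ is not normal, it does not centralize $M$. Thus the image $\overline P$ of $P$ in $\overline G=G/MC_G(M)$ is a nontrivial normal subgroup. If $[\overline u,\overline x]\ne1$ for some $u\in P$, put $w=[u,x]$. Otherwise $\overline P\le Z(\overline L)$, so $\overline L=\overline P\times K$ with $K\unlhd\overline G$ and $\overline x\notin K$, and we put $w=x$. In both cases $p$ divides the order of $\overline w$, so some power $w'$ of $w$ induces an automorphism of order $p$ on $M$.

Since $w$ is a product of at most two conjugates of $x^{\pm1}$, we have $1<\iota(M,w')\le m^2$. Since $|M|\equiv|C_M(w')|\pmod p$, we have $\iota(M,w')\equiv1\pmod p$. This gives (i) if $M$ is abelian, and (iii) if it is not.
\end{proof}

The simple groups in Lemma \ref{Lm:Obstruction} are controlled by the following two results, which we prove in Section \ref{Sc:Simple}.

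\begin{proposition}\label{Pr:Bound}
Let $T$ be a nonabelian finite simple group, $1\ne\alpha\in\aut T$, and $p$ a prime divisor of $|T|$. If $k=\iota(T,\alpha)_{p'}$, then $p\le k^2+1$.
\end{proposition}

\begin{proposition}\label{Pr:Sparse}
There is a set $\mathcal S$ of positive integers with $\sum_{\delta\in\mathcal S}1/\delta<\infty$ and the following property. For every $z$, and for all but finitely many nonabelian finite simple groups $T$, each of the numbers $\iota(T,\alpha)$, $1\ne\alpha\in\aut T$, has a divisor in $\mathcal S$ greater than $z$.
\end{proposition}

\begin{theorem}\label{Th:Sylow}
Let $k\ge1$, $a\ge0$, and let $p>k^2+1$ be a prime. If a conjugacy class $x^G$ of a finite group has size dividing $kp^a$, then $\gen{x^G}$ has a normal Sylow $p$-subgroup. In particular, so does $\rmlt Q$ for every connected quandle $Q$ of order $kp^a$.
\end{theorem}

\begin{proof}
Otherwise, apply Lemma \ref{Lm:Obstruction} with $n=kp^a$. In cases (i) and (iii) we have $r^b\mid k$ and $m\mid k$, respectively, so $p<k^2$. Case (ii) contradicts Proposition \ref{Pr:Bound}.
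\end{proof}

\begin{example}
Let $k\in\{2,4,16,256\}$, so that $p=k^2+1$ is a prime. Let $x$ be the field automorphism of order $2$ of $T=\PSL_2(k^2)$, and let $G=T\gen x$. Then $|x^G|=kp$, and $\gen{x^G}=G$ has no normal Sylow $p$-subgroup. For $k=2$, the class $x^G$ is the connected quandle of order $10$.
\end{example}

\section{Extensions by reflections}\label{Sc:Reflection}

Let $B$ be a connected quandle. A \emph{reflection representation} of $B$ on a finite-dimensional vector space $V$ is a mapping $\rho:B\to\GL(V)$ such that
\[
    \rho_{ab}=\rho_a^{\,\rho_b}\quad\text{and}\quad\dim\im{1-\rho_b}=1\qquad\text{for all }a,b\in B,
\]
and such that $W=\gen{\rho_b:b\in B}$ is irreducible. A \emph{shift} for $\rho$ is a mapping $g:B\to V$ satisfying $g_{ab}=g_a^{\,\rho_b}$. By idempotence, $\rho_b$ fixes $g_b$. Two triples $(B,\rho,g)$ and $(B',\rho',g')$ are \emph{equivalent} if there are isomorphisms $\varphi:B\to B'$ and $A:V\to V'$ with $\rho'_{b^\varphi}=A^{-1}\rho_bA$ and $g'_{b^\varphi}=g_b^{\,A}$ for all $b$.

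\begin{lemma}\label{Lm:W}
Every endomorphism of $V$ commuting with $W$ is a scalar, and $W/Z(W)$ is a quotient of $\rmlt B$. In particular, if the field is $\F_p$ and $\rmlt B$ is a $p'$-group, then $W$ is a $p'$-group.
\end{lemma}

\begin{proof}
Such an endomorphism preserves the line $\im{1-\rho_b}$. It therefore has an eigenvalue, and Schur's lemma applies. The set $\{\rho_b:b\in B\}$ under conjugation is a quotient of $B$, and its right multiplication group is $W/Z(W)$.
\end{proof}

The following construction is an instance of the extensions by quandle modules of Andruskiewitsch and Gra\~na \cite{AG}.

\begin{construction}\label{Co:Ref}
Let $\rho$ be a reflection representation of $B$ over $\F_p$, and let $g$ be a shift for $\rho$. Define
\[
    \qref{B,\rho,g}=\{(b,v):b\in B,\ v\in g_b+\im{1-\rho_b}\},\qquad
    (a,u)(b,v)=(ab,\ u^{\rho_b}+v^{1-\rho_{ab}}).
\]
\end{construction}

This set has $|B|p$ elements and is closed under the operation. Let $t_{b,v}\in\aff V$ be the mapping $z\mapsto z^{\rho_b}+v$. The product $(ab,w)$ above is characterized by $t_{ab,w}=t_{b,v}^{-1}t_{a,u}t_{b,v}$. Hence $\qref{B,\rho,g}$ is a quandle, being a subquandle of the direct product of $B$ and the group $\aff V$ under conjugation.

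If $\dim V=1$, then $\rho$ is a constant $\lambda\ne0,1$ and $g=0$. We obtain the $p-2$ direct products $B\times\qaff{\Z_p,\lambda}$.

\begin{theorem}\label{Th:Ref}
Let $p$ be a prime not dividing $k$. Construction \ref{Co:Ref} induces a bijection between
\begin{itemize}
\item equivalence classes of triples $(B,\rho,g)$ over $\F_p$ such that $|B|=k$ and $\rmlt B$ is a $p'$-group, and
\item isomorphism classes of connected quandles $Q$ of order $kp$ such that $\rmlt Q$ has a normal Sylow $p$-subgroup.
\end{itemize}
The Sylow subgroup can be identified with $V$, and its orbits are the fibers of $Q\to B$.
\end{theorem}

\begin{proof}
Let $Q=\qref{B,\rho,g}$ for a triple as above. Let $E\le\rmlt B\times\aff V$ be generated by the pairs $(R_b,t_{b,v})$ with $(b,v)\in Q$. It acts on $Q$, by conjugation in the second coordinate, and induces $\rmlt Q$. Write $\tau_u$ for the translation by $u$. As $t_{b,v}^{-1}t_{b,v'}=\tau_{v'-v}$, irreducibility shows that $E$ contains the group of all pairs $(1,\tau_u)$, which we identify with $V$. The quotient $E/V$ embeds into $\rmlt B\times W$, a $p'$-group. We have
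\[
    (b,v)^{\tau_u}=(b,v+u^{1-\rho_b}),
\]
so $V$ acts faithfully and its orbits are the fibers. Thus $Q$ is connected, and $V$ is the normal Sylow $p$-subgroup of $\rmlt Q$.

Equivalent triples clearly give isomorphic quandles. Conversely, $Q$ determines the group $V$, its quandle of orbits $B$, and the automorphism $\rho_b$ of $V$ induced by $R_{(b,v)}$. If $v=g_b+u^{1-\rho_b}$, then $(R_b,t_{b,v})$ is the product of the commuting elements $(R_b,\rho_b^{\,\tau_u})$ and $(1,\tau_{g_b})$, and the first has order prime to $p$. Hence $g_b$ is the $p$-part of $R_{(b,v)}$. So $Q$ determines the triple up to equivalence.

Finally, let $Q$ be connected of order $kp$, and suppose that $G=\rmlt Q$ has a normal Sylow $p$-subgroup $V$. The orbits of $V$ have equal size and their number divides $|G:V|$, so they have size $p$. Thus $V$ is elementary abelian. The orbits form a connected quandle $B$ of order $k$, and $\rmlt B$ is a quotient of $G/V$.

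By Maschke's theorem, $V=Z\oplus V_1\oplus\dots\oplus V_j$, where $Z=C_V(G)$ and the $V_i$ are nontrivial irreducible modules. The element $\zeta=R_e$ acts nontrivially on every $V_i$, since $\gen{\zeta^G}=G$. It centralizes the stabilizer $V\cap G_e$, which has index $p$ in $V$. Hence $j\le1$. If $j=0$, then $V$ is a direct factor of $G$, and $G'$ is a $p'$-group, which cannot be transitive. So $j=1$ and $C_V(\zeta)=V\cap G_e$. The normal subgroup $Z$ now fixes $e$, and is therefore trivial. Conjugation by $R_x$, for $x$ in the orbit $b$, thus defines a reflection representation $\rho$ of $B$ on $V$.

By the Schur-Zassenhaus theorem, $G$ splits over $V$. We obtain a homomorphism $\theta:G\to\aff V$ which sends $u\in V$ to $\tau_u$ and whose linear part is conjugation. As $x$ runs over an orbit $b$, the element $R_x^{\,\theta}$ runs over the $p$ mappings $t_{b,v}$ with $v$ in one coset of $\im{1-\rho_b}$. The order of $\rho_b$ is prime to $p$, so this coset contains a unique vector $g_b$ fixed by $\rho_b$. The identity $R_{xy}=R_x^{\,R_y}$ shows that $\rho_b$ maps the coset of $a$ onto the coset of $ab$, whence $g_{ab}=g_a^{\,\rho_b}$. It also shows that $x\mapsto(b,v)$ is an isomorphism $Q\to\qref{B,\rho,g}$.
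\end{proof}

We will later need to bound the number of generators in a tower of such extensions. The idea of counting lifts goes back to Gasch\"utz \cite{Gas}.

\begin{lemma}\label{Lm:Generators}
Let $(B,\rho,g)$ be as in Theorem \ref{Th:Ref}, and let $D>\dim V$. If $B$ is generated by at most $D$ elements, then so is $Q=\qref{B,\rho,g}$.
\end{lemma}

\begin{proof}
A generating $D$-tuple of $B$ has $p^D$ lifts to $Q$. Each lift generates a subquandle $S$ meeting all fibers, so $K=\gen{R_x:x\in S}$ satisfies $KV=\rmlt Q$. By irreducibility, either $V\le K$, and then $S=Q$, or $K$ is a complement of $V$. A complement contains $R_x$ for at most one $x$ in each fiber, so it determines the lift. All complements are conjugate, so there are at most $|V|<p^D$ of them.
\end{proof}

\section{Connected quandles of order $kp$}\label{Sc:kp}

To count the triples of Theorem \ref{Th:Ref}, we pass to complex characters. Let $B$ be a connected quandle, and let $o$ be the common order of its right translations. Put
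\[
    \Gamma=\Gamma(B)=\gen{\,\gamma_b\ (b\in B)\ :\ \gamma_{ab}=\gamma_a^{\,\gamma_b},\ \gamma_b^{\,o}=1\,}.
\]
This is a central extension of $\rmlt B$, and $\Gamma/\Gamma'$ is cyclic of order $o$. By Schur's theorem on central-by-finite groups, $\Gamma$ is finite, and its order has the same prime divisors as that of $\rmlt B$. In a reflection representation of dimension at least $2$, the element $\rho_b^{\,o}$ is central in $W$ and fixes a nonzero vector, so it is trivial by Lemma \ref{Lm:W}. Thus $V$ is a $\Gamma$-module. The shifts are the homomorphisms from the permutation module on $B$ to $V$.

Let $\mathcal R(B)$ be the set of characters of $\Gamma$ afforded by complex reflection representations of dimension at least $2$. For $\chi\in\mathcal R(B)$, let $m(\chi)$ be its multiplicity in the permutation character on $B$. If $U\le W$ is the image of the stabilizer of $e\in B$, then
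\begin{equation}\label{Eq:U}
    \rho_e\in Z(U),\qquad |W:U|\text{ divides }|B|,\qquad m(\chi)=\dim C_V(U)<\chi(1).
\end{equation}
Call a character $\chi$ \emph{$p$-stable} if $\chi(w^p)=\chi(w)$ for all $w$. Let $\mathcal R_p(B)$ consist of the $p$-stable members of $\mathcal R(B)$, and put
\[
    d(B,p)=\max\bigl(\{1\}\cup\{m(\chi)-1:\chi\in\mathcal R_p(B)\}\bigr).
\]
This depends only on the residue of $p$ modulo $|\Gamma|$. If $B'$ maps onto $B$, then $d(B',p)\ge d(B,p)$, because representations and shifts can be pulled back.

For a group of order prime to $p$, reduction modulo $p$ is a bijection from the $p$-stable irreducible characters to the absolutely irreducible modules over $\F_p$. It preserves kernels, restrictions and multiplicities \cite[Chapters 9 and 15]{Isa}. By Lemma \ref{Lm:W}, if $\rmlt B$ is a $p'$-group, then $\mathcal R_p(B)$ parametrizes the reflection representations of $B$ over $\F_p$ of dimension at least $2$.

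\begin{lemma}\label{Lm:ST}
Let $\chi\in\mathcal R(B)$, with reflection group $W$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $W=G(h,h,t)$ for some $h\ge1$, $t\ge2$. Here $|W|=h^{t-1}t!$, $\chi(1)\le t$, and $h\binom t2$ divides $|B|$. If $\chi$ is $p$-stable, then $p\equiv\pm1\pmod h$.
\item[(ii)] $W$ is an exceptional group, $\chi(1)\le8$, and $|W|$ has no prime divisor greater than $7$. If $\chi(1)\ge4$, then either $|B|$ is divisible by $10$, $15$ or $21$, or else $W=W(E_6)$ and $|B|$ is divisible by $36$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reflections $\rho_b$ form a conjugacy class which generates $W$ and has size dividing $|B|$. We use the classification of Shephard and Todd \cite{ST,LT}. In a group $G(h,h',t)$ of the infinite family, a generating class cannot be diagonal, so it lies in $G(h,h,t)$. The latter group has $h\binom t2$ reflections. They are conjugate unless $t=2$ and $h$ is even, in which case no single class generates. For the congruence, evaluate $\chi$ at $\mathrm{diag}(\omega,\omega^{-1},1,\dots,1)$, where $\omega$ has order $h$.

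The exceptional groups of rank at least $4$ generated by one class of reflections are $G_{29},\dots,G_{37}$. The class sizes are $40$, $60$, $60$, $40$, $45$, $126$, $36$, $63$, $120$.
\end{proof}

If $\rmlt B$ is a $p'$-group, let $\nu(B,p)$ be the number of quandles $\qref{B,\rho,g}$ over $\F_p$ up to isomorphism. Let $\Omega(B,p)$ be the set of pairs $(\rho,g)$ over $\F_p$, taken up to equivalences that are identical on $B$. By Theorem \ref{Th:Ref}, $\nu(B,p)$ is the number of orbits of $\aut B$ on $\Omega(B,p)$. By Lemma \ref{Lm:W},
\[
    |\Omega(B,p)|=p-2+\sum_{\chi\in\mathcal R_p(B)}\Bigl(1+\frac{p^{m(\chi)}-1}{p-1}\Bigr).
\]
Hence there is a constant $c_B$ such that, for odd $p$,
\begin{equation}\label{Eq:Growth}
    c_B^{-1}\,p^{d(B,p)}\le\nu(B,p)\le|\Omega(B,p)|\le c_B\,p^{d(B,p)}.
\end{equation}

\begin{proposition}\label{Pr:Formula}
If $p$ does not divide $|\aut B|$, then
\[
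    \nu(B,p)=p-2+\frac1{|\aut B|}\sum_{\varphi\in\aut B}\Bigl(|\{\chi\in\mathcal R_p(B):\chi^\varphi=\chi\}|+\sum_\psi\frac{p^{m(\psi)}-1}{p-1}\Bigr).
\]
Here $\psi$ runs over the $p$-stable characters of $\Gamma\rtimes\gen\varphi$ whose restriction to $\Gamma$ lies in $\mathcal R(B)$, and $m(\psi)$ is the multiplicity of $\psi$ in the permutation character on $B$.
\end{proposition}

\begin{proof}
We count the fixed points of $\varphi$ on $\Omega(B,p)$. All $p-2$ one-dimensional pairs are fixed. The other fixed pairs with $g=0$ give the first term in the parentheses.

A pair with $g\ne0$ is fixed if and only if some $A\in\GL(V)$ satisfies $\rho_{b^\varphi}=\rho_b^{\,A}$ and $g_{b^\varphi}=g_b^{\,A}$ for all $b$. The vectors $g_b$ span $V$, so $A$ is unique and its order divides that of $\varphi$. Thus $A$ makes $V$ a module for $\Gamma\rtimes\gen\varphi$, and $g$ becomes a homomorphism from the permutation module to it. These fixed points therefore correspond to a character $\psi$ together with a line in a space of dimension $m(\psi)$ over $\F_p$.
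\end{proof}

\begin{lemma}\label{Lm:Degree}
If $\chi\in\mathcal R(B)$, then $|B|\ge(m(\chi)+2)!/2$.
\end{lemma}

\begin{proof}
Fix a $W$-invariant inner product on $V$. Call $a,b\in B$ adjacent if the lines $\im{1-\rho_a}$ and $\im{1-\rho_b}$ are not orthogonal. We construct subspaces $F_i$ of dimension $m(\chi)-i$, starting with $F_0=C_V(U)$. Let $W_i$ be the pointwise stabilizer of $F_i$. Let $\Delta_i$ be the connected component of $e$ in the graph on $\{b:\rho_b\in W_i\}$, and let $L_i$ be the span of the corresponding lines. Then $L_i\perp F_i$. As $\Delta_i$ is connected, $\gen{\rho_b:b\in\Delta_i}$ is irreducible on $L_i$.

If $F_i\ne0$, then $L_i\ne V$, so some $\rho_b$ does not preserve $L_i$. Its line is neither contained in $L_i$ nor orthogonal to it, and hence $\rho_b\notin W_i$. Put $F_{i+1}=F_i\cap C_V(\rho_b)$. Then $b\in\Delta_{i+1}$, so $\dim L_{i+1}\ge i+2$ by induction.

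Take $v\in F_i\smallsetminus F_{i+1}$. Its stabilizer in $W_{i+1}$ is $W_i$. The differences of vectors in its orbit span a $W_{i+1}$-invariant subspace containing $\im{1-\rho_b}$, and hence containing $L_{i+1}$. Therefore $|W_{i+1}:W_i|\ge i+3$, and $|B|\ge|W:W_0|\ge3\cdot4\cdots(m(\chi)+2)$.
\end{proof}

\begin{example}\label{Ex:Tuples}
Let $d\ge1$, let $S_{d+3}$ act on the cosets of $\gen\zeta$ for a transposition $\zeta$, and put $B_d=\mathcal Q(S_{d+3},\zeta)$. This quandle of order $(d+3)!/2$ appears in \cite[Section 8]{HSV}. The standard character $\chi$ of $S_{d+3}$ is rational and has $m(\chi)=d+1$. With Lemma \ref{Lm:Degree}, we get $d(B_d,p)=d$ for all primes $p>d+3$.
\end{example}

\begin{theorem}\label{Th:kp}
Let $k\ge1$. For every prime $p>k^2+1$, the connected quandles of order $kp$ are precisely the quandles $\qref{B,\rho,g}$ over $\F_p$ with $|B|=k$. Two of them are isomorphic if and only if the triples are equivalent. Hence
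\[
    q(kp)=\sum_B\nu(B,p),
\]
where $B$ runs over the connected quandles of order $k$ up to isomorphism.

On each residue class modulo an integer depending only on $k$, this is a polynomial in $p$. It is zero if $q(k)=0$, and otherwise it has degree $\max_Bd(B,p)$. For every $d\ge2$, the least $k$ for which degree $d$ occurs is $(d+3)!/2$.
\end{theorem}

\begin{proof}
As $p>k$, the group $\aut B$ is a $p'$-group whenever $|B|=k$. The first part follows from Theorems \ref{Th:Sylow} and \ref{Th:Ref}. The second follows from Proposition \ref{Pr:Formula}, \eqref{Eq:Growth}, Lemma \ref{Lm:Degree} and Example \ref{Ex:Tuples}.
\end{proof}

\begin{example}
We take the connected quandles of order $k$ from \cite{HSV}.
\begin{itemize}
\item For $k=2$ there are none, so $q(2p)=0$ for $p>5$.
\item For $k=3$ and $k=10$, the only choice is the class of transpositions in $\Gamma=S_3$ and $\Gamma=S_5$, respectively. There is one character in $\mathcal R(B)$, and it has $m(\chi)=1$. So $q(3p)=p$ for $p\ge11$, and $q(10p)=p$ for $p>101$. The two non-affine quandles of order $3p$ must be the Galkin quandles of \cite{CEHSY}, in agreement with \cite{Bon}.
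\item For $k=60$, the number $q(60p)$ lies between two positive constant multiples of $p^2$ for $p>3601$.
\end{itemize}
\end{example}

\section{Connected quandles of typical order}\label{Sc:Typical}

For $n\ge2$, put $\kappa(n)=\log q(n)/\log n$ if $q(n)>0$, and $\kappa(n)=0$ otherwise. Let $s_y(n)$ be the largest divisor of $n$ with no prime factor greater than $y$. Define
\[
    \kappa_y(n)=\max_B\sum_{p\mid n,\ p>y}d(B,p)\,\frac{\log p}{\log n},
\]
where $B$ runs over the connected quandles of order $s_y(n)$. If there are none, put $\kappa_y(n)=0$.

\begin{proposition}\label{Pr:Approx}
For every $\varepsilon>0$ and every sufficiently large $y$, the set of $n$ with $|\kappa(n)-\kappa_y(n)|>\varepsilon$ has upper density at most $\varepsilon$.
\end{proposition}

\begin{proof}
Enlarge the set $\mathcal S$ of Proposition \ref{Pr:Sparse} so that it contains all numbers $\binom t2$ with $t\ge2$ and all prime powers $r^b$ with $b\ge2$. Its reciprocal sum still converges. Choose an integer $z\ge8$ with $\sum_{\delta\in\mathcal S,\,\delta>z}1/\delta<\varepsilon/2$. Call $n$ \emph{regular} if it has no divisor in $\mathcal S$ greater than $z$. Divisors of regular numbers are regular, and the non-regular numbers have upper density less than $\varepsilon/2$.

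By Proposition \ref{Pr:Sparse}, there is an integer $z_1\ge z$ such that $|T|\le z_1$ whenever $T$ is nonabelian simple, $\alpha\ne1$, and $\iota(T,\alpha)$ is regular. Put $y_0=z_1^{2z_1}$.

\medskip\noindent
\emph{Step 1. Let $Q$ be connected of regular order $n$. If $p>y_0$ is a prime and no prime factor of $n$ exceeds $p$, then $\rmlt Q$ has a normal Sylow $p$-subgroup.}

Otherwise, Lemma \ref{Lm:Obstruction} applies. In case (i) with $b=1$, we get $p\mid r^2-1$ for a prime $r<p$, which is impossible for $p>3$. In case (i) with $b\ge2$, we get $p<z^2$. In case (ii), $p\le z_1$. In case (iii), $m$ is a product of at most $z_1$ prime powers, each at most $z_1$, so $p<m^2\le y_0$. This proves Step 1. Note that if $p\nmid n$, then the Sylow subgroup has trivial orbits, so $\rmlt Q$ is a $p'$-group.

For $y\ge y_0$, a regular number has the form $n=sp_1\cdots p_j$ with $s=s_y(n)\le y^y$ and primes $y<p_1<\dots<p_j$. By Step 1 and Theorem \ref{Th:Ref}, every connected quandle $Q$ of order $n$ has a tower
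\begin{equation}\label{Eq:Tower}
    Q=Q_j\to Q_{j-1}\to\dots\to Q_0=B,\qquad|B|=s,
\end{equation}
in which $Q_i$ is obtained from $Q_{i-1}$ by Construction \ref{Co:Ref} over $\F_{p_i}$.

\medskip\noindent
\emph{Step 2. There is a constant $C$, independent of $y$ and $n$, such that $\nu(Q_{i-1},p_i)\le p_i^C$ in every such tower.}

By Lemma \ref{Lm:ST} and regularity, every reflection representation of $Q_{i-1}$ over $\F_{p_i}$ has dimension at most $z$. Apply Lemma \ref{Lm:Generators} to the tower for $y=y_0$. We find that every connected quandle of regular order is generated by at most $D=y_0^{y_0}$ elements. A pair $(\rho,g)$ is determined by its values on generators, so $\nu(Q_{i-1},p_i)\le z\,p_i^{D(z^2+z)}$.

\medskip

Call a prime divisor $p>y$ of $n$ \emph{bad} if $p\equiv\pm1\pmod l$ for some prime divisor $l>y$ of $n$. Let $\beta(n)$ be the sum of $\log p$ over the bad primes.

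\medskip\noindent
\emph{Step 3. If $y$ is large enough, then $C\beta(n)\le\frac\varepsilon2\log n$ outside a set of upper density at most $\varepsilon/2$.}

For a prime $y<l\le x$, the sum of $(\log p)/p$ over the primes $p\le x$ with $p\equiv\pm1\pmod l$ is $O(l^{-1}\log l\log x)$. For $p\le l^2$ this follows by summing over all integers in the two progressions. For $p>l^2$ it follows from the Brun-Titchmarsh inequality \cite[Chapter 3]{MV}. At most $x/(lp)$ numbers $n\le x$ are divisible by $lp$, so
\[
    \sum_{n\le x}\beta(n)=O\Bigl(x\log x\sum_{l>y}\frac{\log l}{l^2}\Bigr),
\]
with an absolute constant. The last sum tends to $0$ as $y\to\infty$, and Markov's inequality proves Step 3.

\medskip

Fix such a $y\ge y_0$, and let $n=sp_1\cdots p_j$ be regular. If $q(s)=0$, then $q(n)=0$ and $\kappa(n)=\kappa_y(n)=0$. Assume that $q(s)>0$. Since $s\le y^y$, the number $q(s)$ and the constants $c_B$ of \eqref{Eq:Growth} are bounded in terms of $y$. Also, $j=o(\log n)$ as $n\to\infty$.

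\medskip\noindent
\emph{Step 4. We have $\log q(n)\le\kappa_y(n)\log n+C\beta(n)+o(\log n)$.}

We count the towers \eqref{Eq:Tower} over a given $B$. There are $\nu(Q_{i-1},p_i)$ choices for $Q_i$, which is at most $p_i^C$. Suppose that $p_i$ is not bad. We claim that every pair $(\rho,g)$ on $Q_{i-1}$ over $\F_{p_i}$ factors through $B$.

This is clear in dimension $1$. In higher dimension, Lemma \ref{Lm:ST} shows that $|W|$ has no prime factor greater than $y$. Indeed, in case (i) of the lemma we have $t\le z$, $h\mid n$ and $p_i\equiv\pm1\pmod h$. The pairs $(\rho_a,g_a)$, $a\in Q_{i-1}$, form a quotient $Y$ of $Q_{i-1}$, and $\rmlt Y$ is a quotient of $W$. If $i>1$, the normal Sylow $p_{i-1}$-subgroup of $\rmlt{Q_{i-1}}$ therefore acts trivially on $Y$, so $Q_{i-1}\to Y$ factors through $Q_{i-2}$. Repeating the argument proves the claim.

Hence $\nu(Q_{i-1},p_i)\le|\Omega(B,p_i)|\le c_Bp_i^{d(B,p_i)}$ when $p_i$ is not bad. Multiply the bounds over $i$, and sum over $B$.

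\medskip\noindent
\emph{Step 5. We have $\log q(n)\ge\kappa_y(n)\log n-o(\log n)$.}

Let $B$ be connected of order $s$. By Step 1, no $p_i$ divides $|\rmlt B|$. For each $i$, choose $Y_i=\qref{B,\rho^{(i)},g^{(i)}}$ over $\F_{p_i}$, with vector space $V_i$. Let $Q$ be the fiber product of the $Y_i$ over $B$, a quandle of order $n$.

The group $\rmlt Q$ is a subdirect product of the groups $\rmlt{Y_i}$, and $p_i$ divides the order of the $i$th factor only. So $V_i$, acting on the $i$th coordinate, is the normal Sylow $p_i$-subgroup of $\rmlt Q$. It follows that $Q$ is connected. It also follows that $Q$ determines $Y_i$, as the quandle of orbits of $\prod_{l\ne i}V_l$. Thus $q(n)\ge\prod_i\nu(B,p_i)$, and \eqref{Eq:Growth} proves Step 5.

\medskip

Steps 3, 4 and 5 give the proposition.
\end{proof}

For $N\ge1$ and $a\in\Z_N^*$, let $X_a(n)$ be the sum of $\log p/\log n$ over the primes $p\mid n$ with $p\equiv a\pmod N$. The next lemma is a standard variant of Billingsley's theorem on large prime divisors \cite{Bil}. We include the short proof.

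\begin{lemma}\label{Lm:Moments}
As $n$ runs over any fixed residue class, the vector $(X_a(n))_{a\in\Z_N^*}$ has a limiting distribution. For $N=3$, the limiting distribution of $X_1$ is the arcsine law on $[0,1]$.
\end{lemma}

\begin{proof}
The variables lie in $[0,1]$, so it suffices to show that the mixed moments over $n\le x$ converge. We may replace $\log n$ by $\log x$ and omit the primes dividing the modulus of the class. After collecting equal primes, a moment of total degree $h$ is a finite sum of expressions
\[
    \sum_{p_1\cdots p_j\le x}\Bigl(\frac1{p_1\cdots p_j}+O\Bigl(\frac1x\Bigr)\Bigr)\prod_{i=1}^j\Bigl(\frac{\log p_i}{\log x}\Bigr)^{e_i}.
\]
Here $e_i\ge1$, $\sum e_i=h$, and the $p_i$ are distinct primes in prescribed classes modulo $N$. The errors contribute $o(1)$, since products of $j$ primes have density zero. Put $\theta=1/|\Z_N^*|$. By Mertens' theorem for progressions \cite[Chapter 4]{MV}, the main term tends to
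\[
    \theta^j\int_{t_i>0,\ \sum t_i\le1}\ \prod_it_i^{e_i-1}\,dt=\frac{\theta^j}{h!}\prod_i(e_i-1)!.
\]
Summing over set partitions, we see that the $h$th moment of $X_a$ tends to $\theta(\theta+1)\cdots(\theta+h-1)/h!$. For $\theta=1/2$ these are the moments of the arcsine law.
\end{proof}

\begin{theorem}[Limit law]\label{Th:Limit}
As $x\to\infty$, the distribution of $\kappa(n)$ over $2\le n\le x$ converges weakly to a probability measure $\mu$ on $\{0\}\cup[1,\infty)$. Moreover:
\begin{enumerate}
\item[(i)] We have $q(n)=n^{1+o(1)}$ for almost all odd $n$ with no divisor $\binom t2$, $t\ge4$. The measure $\mu$ has an atom at $1$.
\item[(ii)] For every $d\ge1$, we have $q(n)\ge n^{d-o(1)}$ for almost all $n$ of the form $m(d+3)!/2$ with $m$ odd. The support of $\mu$ is unbounded.
\item[(iii)] For almost all $n$ in a set $\mathcal A$ of positive density,
\[
    q(n)=n^{1+o(1)}\prod_{p\mid n,\ p\equiv1\ (\mathrm{mod}\ 3)}p.
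\]
The measure $\mu$ dominates a positive multiple of the arcsine law on $[1,2]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $y$. Each set $\{n:s_y(n)=s\}$ is a finite union of residue classes, and the densities of these sets add up to $1$. Given $s$, let $N$ be a common multiple of the numbers $|\Gamma(B)|$ with $|B|=s$. On the corresponding set, $\kappa_y$ differs by $o(1)$ from a continuous function of the $X_a$, $a\in\Z_N^*$. By Lemma \ref{Lm:Moments}, $\kappa_y$ has a limiting distribution.

By Proposition \ref{Pr:Approx}, the distributions of $\kappa$ over $n\le x$ therefore form a Cauchy sequence in the L\'evy metric. So they converge to a probability measure $\mu$. For fixed $y$,
\begin{equation}\label{Eq:Mass}
    \sum_{p\mid n,\ p>y}\frac{\log p}{\log n}=1+o(1)\qquad\text{for almost all }n,
\end{equation}
since $\log n-\sum_{p\mid n,\,p>y}\log p$ is nonnegative with bounded mean. As $d(B,p)\ge1$, the support of $\mu$ lies in $\{0\}\cup[1,\infty)$.

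By Proposition \ref{Pr:Approx}, it is enough to verify the formulas in (i)--(iii) for $\kappa_y$ with $y$ large. We will use the following fact \cite[Chapter 0]{Hall}. If a set of integers greater than $1$ has a convergent reciprocal sum, then the numbers divisible by none of its members have positive density. They can be approximated in density by finite unions of residue classes.

(i) These $n$ have positive density. Since $s_y(n)$ is odd, a connected quandle $B$ of that order exists. If $d(B,p)\ge2$, then some $\chi\in\mathcal R(B)$ has degree at least $4$, by \eqref{Eq:U}. Lemma \ref{Lm:ST} then gives a divisor $\binom t2$ of $n$ with $t\ge4$. Hence $d(B,p)=1$ for all $B$ and $p$, and \eqref{Eq:Mass} applies.

(ii) For $y\ge d+3$, take $B=B_d\times\qaff{\Z_{s_y(m)},-1}$ and use Example \ref{Ex:Tuples}.

(iii) Let $\mathcal A$ consist of the numbers $n=324m$ such that $m$ is squarefree and prime to $6$, and $n$ has no divisor $\binom t2$ with $t\ge5$ other than $\binom92=36$. As $324\in\mathcal A$, the above fact, applied to $m$, shows that $\mathcal A$ has positive density. No member of $\mathcal A$ is divisible by $5$, $7$ or $8$.

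Suppose that $|B|$ divides $n\in\mathcal A$, and that $\chi\in\mathcal R(B)$ has $m(\chi)\ge3$. By Lemma \ref{Lm:ST}, $W$ is $W(E_6)$, $G(h,h,9)$ or $G(h,h,4)$. Let $U$ be as in \eqref{Eq:U}.
\begin{itemize}
\item If $W=W(E_6)$, then $U$ contains an element of order $5$. Its fixed space has dimension $2$, a contradiction.
\item If $W=G(h,h,9)$, then the image of $U$ in $S_9$ contains a $7$-cycle and a transposition commuting with it. So $U$ has at most two orbits on the coordinates, and $\dim C_V(U)\le2$, a contradiction.
\item If $W=G(h,h,4)$, then $h>1$ and $U$ fixes a hyperplane pointwise. So $|U|=2$, and $12h^3$ divides $n$. This forces $h=3$ and $m(\chi)=3$.
\end{itemize}
For $p>3$, the reflection character of $G(3,3,4)$ is $p$-stable exactly when $p\equiv1\pmod3$. Thus $d(B,p)\le2$ for $p\equiv1$, and $d(B,p)=1$ for $p\equiv2\pmod3$.

Now let $G(3,3,4)$ act on the $324$ cosets of $\gen\zeta$, where $\zeta$ is a reflection. The quandle $B=\mathcal Q(G(3,3,4),\zeta)\times\qaff{\Z_{s_y(m)},-1}$ attains these bounds for all $p>3$. Hence $\kappa_y(n)=1+X_1(n)+o(1)$, with $N=3$, for almost all $n\in\mathcal A$. Lemma \ref{Lm:Moments} finishes the proof.
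\end{proof}

\begin{problem}
Are all atoms of $\mu$ integers? How fast does $\mu([d,\infty))$ decay as $d\to\infty$?
\end{problem}

\section{Two results on simple groups}\label{Sc:Simple}

It remains to prove Propositions \ref{Pr:Bound} and \ref{Pr:Sparse}. In both, we may replace $\alpha$ by a power of prime order. Throughout this section, $T$ is a nonabelian finite simple group, $\alpha\in\aut T$ has prime order, $H=C_T(\alpha)$ and $\iota=|T:H|$. The letter $q$ now denotes the parameter of a group of Lie type. We count the Tits group among the sporadic groups, and we take the structure of the groups of Lie type from \cite{GLS}.

\subsection{Indices of centralizers}

\begin{lemma}\label{Lm:Alt}
If $T=A_m$ with $m\ge7$, then $\iota$ is divisible by $\binom mj$ for some $2\le j\le m-2$, or by a product of two distinct numbers from $\{m-3,\dots,m\}$.
\end{lemma}

\begin{proof}
Suppose that $\alpha\in S_m$ moves $j$ points. If $j\le m-2$, then $H$ stabilizes the support of $\alpha$. Otherwise we split $\alpha^T$ into parts of equal size, using the $4$-transitivity of $T$. If $j=m-1$, sort by the fixed point and then by the image of another point, obtaining $m(m-2)$ parts. If $j=m$, sort by the image of $1$, obtaining $m-1$ parts. The part with $1\mapsto2$ splits into $m-2$ parts according to the image of $2$ if $\alpha^2\ne1$, and into $m-3$ parts according to the image of $3$ if $\alpha^2=1$.
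\end{proof}

Let $T=\PSL_2(q)$. If $\alpha\in\mathrm{PGL}_2(q)$, then
\begin{equation}\label{Eq:PSL2a}
    \iota\in\{q^2-1,\ q(q\pm1)\}\ \ (q\text{ even}),\qquad
    \iota\in\Bigl\{\frac{q^2-1}2,\ \frac{q(q\pm1)}2,\ q(q\pm1)\Bigr\}\ \ (q\text{ odd}).
\end{equation}
Otherwise $\alpha$ is conjugate to a field automorphism with fixed field $\F_{q_0}$, and
\begin{equation}\label{Eq:PSL2b}
    \iota=\frac q{q_0}\cdot\frac{q^2-1}{c\,(q_0^2-1)},
\end{equation}
where $c=2$ if $q=q_0^2$ is odd, and $c=1$ otherwise.

Any other group of Lie type is $T=O^{r'}(\mathbf G^F)$. Here $\mathbf G$ is a simple algebraic group of adjoint type in characteristic $r$, with rank $\ell\ge2$ and $N$ positive roots, and $F$ is a Steinberg endomorphism. We define $q$ by $|T|_r=q^N$. For the Suzuki and Ree groups, $q^2$ is thus an odd power of $r$. In all cases $q\ge r$.

\begin{lemma}\label{Lm:Dichotomy}
Let $T$ be of Lie type with $\ell\ge2$. Then one of the following holds:
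\begin{enumerate}
\item[(i)] $\iota_r\ge q^{(\ell+1)/2}$.
\item[(ii)] $H$ lies in a proper parabolic subgroup of $T$. If $T$ is linear or unitary, then $\alpha$ is a unipotent element of $T$.
\end{enumerate}
Moreover, $r$ divides $|H|$ unless $\alpha$ is a regular semisimple element of $\mathbf G^F$.
\end{lemma}

\begin{proof}
The automorphism $\alpha$ is of inner-diagonal, field, graph-field or graph type \cite[Sections 2.5 and 4.9]{GLS}. The last assertion can be read off from the centralizers described below.

If $\alpha\in\mathbf G^F$ has order $r$, then $\alpha\in T$, and (ii) holds by the Borel-Tits theorem \cite[Theorem 3.1.3]{GLS}.

If $\alpha\in\mathbf G^F$ is semisimple, then $|H|_r=q^{N'}$, where $N'$ counts the positive roots in the proper subsystem $\Phi'\subset\Phi$ of roots trivial on $\alpha$. If $\gamma\in\Phi'$ is not orthogonal to $\beta\notin\Phi'$, then one of $\beta\pm\gamma$ is a root outside $\Phi'$. So every root lies in the span of $\Phi\smallsetminus\Phi'$ or is orthogonal to it. As $\Phi$ is irreducible, this span has dimension $\ell$. Hence $N-N'\ge\ell$, and (i) holds.

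If $\alpha$ is a field or graph-field automorphism of order $s$, then $|H|_r=q^{N/s}$ by \cite[Proposition 4.9.1]{GLS}. Since $N\ge\ell+1$, we get (i).

Let $\alpha$ be a graph automorphism. Suppose first that $\mathbf G$ has type $D_\ell$, $\ell\ge4$, and that $r=2$ and $\alpha^2=1$. Up to conjugacy in $\aut T$, we have $\alpha\in\mathrm O^\pm_{2\ell}(q)\smallsetminus T$. If $\alpha$ is a transvection, then $H\simeq\mathrm{Sp}_{2\ell-2}(q)$ and $\iota_r=q^{\ell-1}$, giving (i). Otherwise, $\im{1-\alpha}$ is totally isotropic of dimension at least $3$. Its singular vectors form a nonzero $H$-invariant subspace, giving (ii). Here $|H|$ is even, as $\alpha$ normalizes a Sylow $2$-subgroup of $T$.

The centralizers of the remaining graph automorphisms are listed in \cite[Tables 4.5.1 and 4.7.3A, Proposition 4.9.2]{GLS}. They satisfy $1<|H|_r\le q^{N'}$ with the following values of $N'$.
\[
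\begin{array}{c|ccccc}
\mathbf G & A_{2m-1} & A_{2m} & D_\ell & E_6 & D_4\text{ (triality)}\\\hline
N' & m^2 & m^2 & (\ell-1)^2 & 24 & 6\\
N-N' & m^2-m & m^2+m & \ell-1 & 12 & 6
\end{array}
\]
In each case $N-N'\ge(\ell+1)/2$.
\end{proof}

We write $\PSL^\epsilon_m(q)$ for the linear group if $\epsilon=1$, and for the unitary group if $\epsilon=-1$.

\begin{lemma}\label{Lm:Unipotent}
If $\alpha$ is a unipotent element of $T=\PSL_m^\epsilon(q)$, $m\ge3$, then $\iota$ is divisible by $(q^m-\epsilon^m)(q^{m-1}-\epsilon^{m-1})/(q-\epsilon)$.
\end{lemma}

\begin{proof}
The number $\iota$ is the class size of the unipotent lift of $\alpha$ in $\SL_m^\epsilon(q)$. For a transvection it equals the stated number. Otherwise the lift has at most $m-2$ Jordan blocks. If $m_i$ of them have size $i$, then the $r'$-part of the order of its centralizer in $\GL_m^\epsilon(q)$ is $\prod_i|\GL_{m_i}^\epsilon(q)|_{r'}$, a divisor of $|\GL_{m-2}^\epsilon(q)|_{r'}$. So $\iota$ is divisible by $|\SL_m^\epsilon(q)|_{r'}/|\GL_{m-2}^\epsilon(q)|_{r'}$, which is again the stated number.
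\end{proof}

\subsection{Proof of Proposition \ref{Pr:Sparse}}

Let $\mathcal S$ be the union of the following four families. Each has a convergent reciprocal sum.
\begin{itemize}
\item The divisors named in Lemma \ref{Lm:Alt}. For a given $m$, their reciprocals add up to $O(m^{-2})$.
\item The numbers in \eqref{Eq:PSL2a} and \eqref{Eq:PSL2b}. For a given $q$, there are $O(\log q)$ of them, each at least $q^{3/2}/2$.
\item The prime powers $r^b$ with $b\ge2$. These include $\iota_r$ in case (i) of Lemma \ref{Lm:Dichotomy}.
\item The indices of maximal parabolic subgroups in groups of Lie type with $\ell\ge2$. For given $q$ and $\ell$, there are $O(\ell)$ of them, each greater than $q^\ell$.
\end{itemize}
Apart from finitely many $T$, we have found a divisor of $\iota$ in $\mathcal S$, and this divisor tends to infinity with $|T|$, uniformly in $\alpha$.\qed

\subsection{Proof of Proposition \ref{Pr:Bound}}

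Suppose that $p>k^2+1$. If $k=1$, then the class of $\alpha$ in $T\gen\alpha$ has prime power size and generates a subgroup containing $T$, contrary to Kazarin's theorem \cite{Kaz}. Hence $k\ge2$, and
\begin{equation}\label{Eq:Assume}
    p\ge7,\qquad p>2k+1,\qquad \iota\le k|T|_p<\sqrt p\,|T|_p\le|T|_p^{3/2}.
\end{equation}
We obtain a contradiction for each family of simple groups.

\medskip\noindent
\emph{Sporadic groups.} We use \cite{Atlas}. For the Mathieu groups, \eqref{Eq:Assume} gives $\iota\le4\cdot23$, whereas $\iota\ge165$. In the other sporadic groups, every proper subgroup has index greater than $\sqrt p\,|T|_p$ for every prime divisor $p\ge7$ of $|T|$.

\medskip\noindent
\emph{Alternating groups.} Let $T=A_m$, so $m\ge p\ge7$. The $p$-part of $\binom mj$ is at most $m$, and $p$ divides at most one of $m-3,\dots,m$. Lemma \ref{Lm:Alt} gives $k\ge(m-1)/2$, so $p\le2k+1$.

\medskip\noindent
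\emph{The groups $\PSL_2(q)$.} The prime $p$ divides exactly one of $q-1$, $q$, $q+1$. In \eqref{Eq:PSL2a}, we get $k\ge q-1$ and $p\le q+1$ for even $q$, and $k\ge(q-1)/2$ and $p\le q$ for odd $q$. Either way $p\le2k+1$. In \eqref{Eq:PSL2b}, if $p\nmid q$, then $k\ge q/q_0\ge\sqrt q$, so $p\le q+1\le k^2+1$. If $p\mid q$, then $k\ge(q_0^2+1)/2\ge p$.

\medskip

From now on, $T$ is of Lie type with $\ell\ge2$.

\medskip\noindent
\emph{The case $p=r$.} Suppose that $p$ does not divide $|H|$, so that $\alpha$ is regular semisimple. A maximal torus of $\mathbf G^F$ has order at most $(q+1)^\ell$, and the fundamental group of the root system has order at most $\ell+1$. Hence $|H|\le(\ell+1)(q+1)^\ell$, while $|T|_{p'}\ge(q^2-1)^\ell/(\ell+1)$. As $q\ge7$, we get $k\ge(q-1)^\ell/(\ell+1)^2\ge(q-1)/2$, so $p\le2k+1$.

Thus $H$ has a nontrivial Sylow $p$-subgroup. The Borel-Tits theorem canonically attaches to it a proper parabolic subgroup $P$ of $T$ containing it. Then $\alpha$ normalizes $P$ and all its $H$-conjugates. Their number is
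\[
    |H:H\cap P|\ge\frac{|H|_{p'}}{|P|_{p'}}=\frac{|T:P|}k.
\]
So $\alpha$ fixes a proportion at least $1/k$ of the conjugates of $P$. Passing to a maximal block system, the same holds in a faithful primitive action of $T\gen\alpha$. Liebeck and Saxl \cite[Theorem 1]{LS} proved that in such an action a nonidentity element fixes a proportion at most $4/(3q)$ of the points, unless $T$ is isomorphic to a group $\PSL_2$, to $\PSL_4(2)$ or to $\mathrm{PSp}_4(3)$. Therefore $k\ge3q/4\ge3p/4$, a contradiction.

\medskip

Now let $p\ne r$. The order formulas show that $p<q^{\ell+1}$. In case (i) of Lemma \ref{Lm:Dichotomy} we would have $k^2\ge\iota_r^2>p$. So we are in case (ii).

\medskip\noindent
\emph{Linear and unitary groups.} Apply Lemma \ref{Lm:Unipotent}, with $m=\ell+1$. The greatest common divisor of $q^m-\epsilon^m$ and $q^{m-1}-\epsilon^{m-1}$ is $q-\epsilon$. If $p\nmid q-\epsilon$, then one of the two numbers divides $k$, so $k^2\ge(q^{m-1}-1)^2\ge q^m>p$. If $p\mid q-\epsilon$, then one of their quotients by $q-\epsilon$ divides $k$, so $k\ge q-1\ge p-2$.

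\medskip\noindent
\emph{Symplectic and orthogonal groups.} Here $p\le q^\ell+1$, so $k<q^{\ell/2}$. Put $(w,c)=(\ell,1)$ for the types $B_\ell$ and $C_\ell$. Put $(w,c)=(\ell,0)$ for $D_\ell$ and $(w,c)=(\ell-1,2)$ for ${}^2D_\ell$, where $\ell\ge4$. The group $H$ stabilizes a totally singular subspace of some dimension $1\le j\le w$. The number of these subspaces is
\[
    \genfrac{[}{]}{0pt}{}{w}{j}_q\ \prod_{i=1}^j(q^{w+c-i}+1).
\]
It divides $\iota$, provided that we omit the last factor $2$ when $c=0$ and $j=w$. If $j\ge2$, then $p$ divides at most one of the first two factors of the product. Both exceed $q^{\ell/2}$, a contradiction.

Let $j=1$, and put $w'=w+c-1$. Both $(q^w-1)/(q-1)$ and $q^{w'}+1$ exceed $q^{\ell/2}$, so $p$ divides both. This forces $w'=w\pm1$ and $q\equiv-1\pmod p$, with $w\ge4$ even. The divisors $(q^w-1)/(q^2-1)$ and $(q^{w'}+1)/(q+1)$ of $\iota$ are congruent to $w/2$ and $w'$ modulo $p$, so one of them divides $k$. Both are at least $q+1\ge p$, a contradiction.

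\medskip\noindent
\emph{Exceptional groups.} By \cite[Theorem 4.10.2]{GLS}, a Sylow $p$-subgroup of $T$ lies in a maximal torus, and so has order at most $(q+1)^\ell$, unless $p=7$ and $T$ has type $E_7$ or $E_8$. In the latter case $k=2$ and $|T|_p\le7(q+1)^\ell$. Either way, \eqref{Eq:Assume} gives
\[
    \iota<(q+1)^{3\ell/2}.
\]
On the other hand, the index of a proper parabolic subgroup exceeds the order $q^u$ of its unipotent radical. For $\mathbf G$ of type $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, we have $u\ge5$, $15$, $16$, $27$, $57$, respectively. Thus $u\ge5\ell/2$, and $q^5>(q+1)^3$ gives a contradiction. For ${}^3D_4$, the index is at least $(q+1)(q^8+q^4+1)>(q+1)^6$. For ${}^2B_2$, it is $q^4+1>(q+1)^3$, since $q\ge\sqrt8$.

All families have been excluded, and Proposition \ref{Pr:Bound} is proved.\qed

\end{document}
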